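\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\allowdisplaybreaks
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\ls}{\lesssim}

\begin{document}

\title{Sharp interface limits of a hydrodynamic phase-field system for vesicles: extensible, viscous and inextensible membranes}
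\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We justify the sharp interface limit of the three dimensional phase-field Navier--Stokes system for a vesicle with bending energy. Let $\e$ be the interface width and let the mobility be $\gamma=\gamma_0\e^a$ with $-1\le a<2$. We prove that all weak solutions with well-prepared data converge, at an explicit rate, as long as the limit problem has a smooth solution. Neither small data nor large viscosity is required. The limit depends on $a$. For $|a|<1$, which includes a fixed mobility, it is the Navier--Stokes flow with a transported Helfrich membrane. For $a=-1$ the membrane also relaxes by Willmore flow, and for $a=1$ it acquires a dilatational surface viscosity. For $1<a<2$ and non-constant mean curvature, the limit is the locally inextensible vesicle, although the phase-field system contains no local constraint.

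{\bf Keywords.} vesicle membrane, Navier--Stokes equations, Willmore energy, sharp interface limit, inextensibility, relative energy.

\textbf{AMS Subject Classification}: 35B25, 35Q35, 35R35, 74F10, 76D05.
\end{abstract}

\section{Introduction}

A vesicle is a closed lipid bilayer suspended in a viscous liquid. The bilayer bends easily but is hard to stretch. Continuum theories therefore treat it as a surface that carries the Helfrich bending energy \cite{He} and whose area is preserved, either in total or locally. Together with the surrounding fluid, this gives a free boundary problem with a fourth order surface force.

Phase-field models replace the surface by a layer of width $\e$, across which a function $\phi$ passes from $-1$ to $1$ (cf. \cite{DLW04,DLRW05,DLRW09}). Let $Q=\mathbb R^3/\mathbb Z^3$, $W(\phi)=\frac14(\phi^2-1)^2$, and
\[
f(\phi)=-\e\Delta\phi+\frac{W'(\phi)}{\e},\qquad A(\phi)=\int_Q\phi\,dx,\qquad
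B(\phi)=\int_Q\Big(\frac\e2|\nabla\phi|^2+\frac{W(\phi)}\e\Big)dx .
\]
The bending energy with penalized volume and area is
\begin{equation}\label{E}
E(\phi)=\frac1{2\e}\int_Q f(\phi)^2dx+\frac{M_1}2(A(\phi)-\alpha_\e)^2+\frac{M_2}2(B(\phi)-\beta_\e)^2 .
\end{equation}
Here $M_1,M_2\ge0$ are fixed, and the targets $\alpha_\e,\beta_\e$ tend to numbers $\alpha,\beta$. The bending rigidity has been normalized to one by a change of the time unit. With $E'=\delta E/\delta\phi$, the vesicle--fluid system of \cite{DLL07,DLRW09}, in the periodic setting of Wu and Xu \cite{WX}, reads
\begin{align}
&u_t+u\cdot\nabla u+\nabla P=\mu\Delta u+E'(\phi)\nabla\phi,\qquad \dv u=0,\label{NS}\\
&\phi_t+u\cdot\nabla\phi=-\gamma E'(\phi),\label{PF}
\end{align}
where $\mu>0$ is the viscosity and $\gamma>0$ is the mobility.

Much is known for fixed $\e$. Global weak solutions were constructed by Du, Li and Liu \cite{DLL07}, and local strong solutions by Liu, Takahashi and Tucsnak \cite{LTT}. Wu and Xu \cite{WX} obtained global strong solutions for large viscosity or near local minimizers of $E$, as well as regularity criteria. These estimates degenerate as $\e\to0$, so they do not tell us which membrane the system describes.

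The limit $\e\to0$ has mainly been studied without the fluid. Asymptotic expansions were given in \cite{DLRW05,Wang,BMO}, and R\"oger and Sch\"atzle \cite{RS} proved $\Gamma$-convergence of the sum of the diffuse area and bending energy at smooth sets. The result closest to ours is due to Fei and Liu \cite{FL}. They showed that the gradient flow of the diffuse bending energy converges to the Willmore flow, for data that are $O(\e^{7/2})$-close in $L^2$ to a high order matched expansion. With a fluid, convergence is known for the Navier--Stokes/Allen--Cahn system, whose interfacial energy is the area (see e.g. \cite{HL,AFM,AFLM}). In particular, Abels, Fischer and Moser \cite{AFM} treated vanishing mobilities, in the range where the stretching of the layer by the flow disappears in the limit. As far as we know, no convergence theorem was available for \eqref{NS}--\eqref{PF}, for any choice of $\gamma$.

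Our aim is to prove such a theorem for all mobilities
\begin{equation}\label{gamma}
\gamma=\gamma_0\e^a,\qquad \gamma_0>0,\quad -1\le a<2 .
\end{equation}
To describe the limit, let a surface $\Gamma$ divide $Q$ into open sets $\Omega^\pm$, and put $\chi_\Gamma=\pm1$ in $\Omega^\pm$. Let $n$ be the unit normal pointing into $\Omega^+$, $\II=\nabla_\Gamma n$ and $H=\dv_\Gamma n$. Set
\[
\theta_0(\rho)=\tanh\frac\rho{\sqrt2},\qquad c_0=\int_{\mathbb R}(\theta_0')^2d\rho=\frac{2\sqrt2}3,\qquad
c_2=\int_{\mathbb R}\rho^2(\theta_0')^2d\rho=\frac{\sqrt2(\pi^2-6)}9 .
\]
The sharp energy and its gradient with respect to normal displacements are
\begin{align*}
E_0(\Gamma)&=\frac{c_0}2\int_\Gamma H^2+\frac{M_1}2\Big(\int_Q\chi_\Gamma-\alpha\Big)^2+\frac{M_2}2(c_0|\Gamma|-\beta)^2,\\
F&=c_0\Big(-\Delta_\Gamma H-H|\II|^2+\frac{H^3}2\Big)-2M_1\Big(\int_Q\chi_\Gamma-\alpha\Big)+c_0M_2(c_0|\Gamma|-\beta)H .
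\end{align*}
The unknowns of the limit problem are a velocity $v$, a pressure $p$, a surface $\Gamma(t)$ with normal velocity $\cV$, and a tension $\sigma$ on $\Gamma(t)$. They satisfy
\begin{align}
&v_t+v\cdot\nabla v+\nabla p=\mu\Delta v,\quad \dv v=0&&\text{in }\Omega^\pm(t),\label{L1}\\
&[v]=0,\quad [\mu(\nabla v+\nabla v^T)-pI]\,n=(F+\sigma H)n-\nabla_\Gamma\sigma&&\text{on }\Gamma(t),\label{L2}\\
&\cV=v\cdot n-mF&&\text{on }\Gamma(t),\label{L3}
\end{align}
where $[\,\cdot\,]$ is the trace from $\Omega^+$ minus the trace from $\Omega^-$. The constant $m$, the law that determines $\sigma$, and our convergence exponent $b$ are given by
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
\text{mobility}&m&\text{membrane law}&b\\\hline
a=-1&\gamma_0/c_0&\sigma=0&1\\
-1<a<1&0&\sigma=0&\min\{1+a,\frac{1-a}2\}\\
a=1&0&\sigma=\frac{c_2}{\gamma_0}\dv_\Gamma v&\frac12\\
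1<a<2&0&\dv_\Gamma v=0&\min\{a-1,\frac12\}
\end{array}
\end{equation}
In the last row $\sigma$ is a Lagrange multiplier, and we assume that $H$ is not constant on $\Gamma(t)$. If the limit problem has a smooth solution on $[0,T]$, we show that every weak solution of \eqref{NS}--\eqref{PF} with well-prepared data satisfies
\[
\sup_{0\le t\le T}\Big(\|u-v\|_{L^2}+\operatorname{dist}_{\rm Haus}\big(\{\phi=0\},\Gamma(t)\big)+|E(\phi)-E_0(\Gamma(t))|\Big)\le C\e^b
\]
(cf. Theorem \ref{main}). The usual hyperbolic tangent data are well prepared (cf. Corollary \ref{cor}).

Thus a fixed mobility gives a membrane that is transported by the fluid and is free to stretch locally. The last row of \eqref{table} is the classical locally inextensible vesicle. In phase-field computations this constraint is usually imposed through an additional tension field (cf. \cite{BKM,AELV}). Our result shows that the unmodified system produces it when $1<a<2$, even if $M_1=M_2=0$. The reason is that an incompressible flow can stretch the layer only by thinning it, and the energy \eqref{E} strongly resists a change of profile. This kinematic relation between area and thickness is familiar from level set methods, see Cottet and Maitre \cite{CM}.

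The proof is a relative energy argument, in the spirit of the work \cite{FLS,HL,AFM} on second order models, and it uses no matched expansion. We attach to $\phi$ a surface $\Sigma$ that is smooth on the scale $\e$. We add to $E$ two terms without derivatives, which make $\Gamma(t)$ a strict local minimizer in the limit. The resulting functional controls $\Sigma$ in $H^2$, and also the defect of the profile (cf. Proposition \ref{coer}). Here we use the splitting along $\theta_0'$ from \cite{Chen,dMS,FL}. The functional changes only quadratically under vector fields that are constant across the layer (cf. Proposition \ref{transport}), and the rest of the motion is absorbed by the dissipation. When $\sigma$ is not constant, $\nabla v$ jumps across $\Gamma$, and we move this jump to $\Sigma$ by a solenoidal corrector. The idea of such a correction is due to Fischer and Hensel \cite{FH}, who used it for fluids with different viscosities. A second corrector handles inextensibility.

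As in \cite{FL,HL,AFM}, the smooth solution of the limit problem is a hypothesis of the theorem. We refer to \cite{CCS,KL} for the local well-posedness of related membrane problems. We make no assertion for $a\ge2$, and we do not claim that the exponents $b$ are optimal.

Section 2 fixes the notions of solution and constructs $\Sigma$. Section 3 deals with the relative energy, and Section 4 with the corrected velocity. The convergence theorem is proved in Section 5. Section 6 contains a formal explanation of \eqref{table} and the proof of an elliptic estimate needed in Section 3.

\section{Preliminaries}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(Q)$, and $\|\cdot\|_\Gamma$ for the norm of $L^2(\Gamma)$. The constants in $\ls$ and $O(\cdot)$ depend on the limit solution and on the fixed parameters, but not on $\e$, $t$ or $(u,\phi)$. The symbol $o(\cdot)$ refers to $\e\to0$ and is uniform in the same sense. We always take $\e$ small. Note that
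\[
E'(\phi)=\big(-\Delta+\e^{-2}W''(\phi)\big)f(\phi)+M_1(A(\phi)-\alpha_\e)+M_2(B(\phi)-\beta_\e)f(\phi).
\]

\begin{definition}
A weak solution on $[0,T]$ is a pair
\[
u\in C_w([0,T];L^2)\cap L^2(0,T;H^1),\qquad \phi\in L^2(0,T;H^4)\cap H^1(0,T;L^2)\subset C([0,T];H^2)
\]
that satisfies \eqref{NS} in distributions, \eqref{PF} almost everywhere, and, for all $t\in[0,T]$,
\begin{equation}\label{EI}
\frac12\|u(t)\|^2+E(\phi(t))+\int_0^t\big(\mu\|\nabla u\|^2+\gamma\|E'(\phi)\|^2\big)\le\frac12\|u(0)\|^2+E(\phi(0)).
\end{equation}
\end{definition}

Such solutions exist for all solenoidal $u(0)\in L^2$ and all $\phi(0)\in H^2$; see \cite{DLL07} and \cite[Theorem 2.1 and the proof of Proposition 2.1]{WX}. A nonzero mean velocity is removed by a Galilean change of frame.

\begin{definition}\label{smooth}
A solution of \eqref{L1}--\eqref{table} is smooth on $[0,T]$ if $\Gamma(t)=X(t,\Gamma(0))$ for a smooth family $X$ of embeddings of a closed connected surface, $\sigma$ is smooth, and $v,p$ are smooth in space and time up to the interface from either side. If $a>1$, we also require that $H$ is not constant on $\Gamma(t)$ for any $t\in[0,T]$.
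\end{definition}

We fix such a solution. For each solenoidal $w\in H^1$ it satisfies
\begin{equation}\label{weakv}
(v_t+v\cdot\nabla v,w)+\mu(\nabla v,\nabla w)=\int_\Gamma\big(\nabla_\Gamma\sigma-(F+\sigma H)n\big)\cdot w .
\end{equation}
Let $r$ be the signed distance to $\Gamma=\Gamma(t)$, positive in $\Omega^+$. Choose $r_0$ such that $x=y+rn(y)$, $y\in\Gamma$, defines smooth coordinates for $|r|\le2r_0$. Functions on $\Gamma$ are extended so as not to depend on $r$. Fix an even cut-off function $\zeta\in C_c^\infty(-2,2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$, and put $\eta=\zeta(r/r_0)$. The function $\eta\sigma$ on $Q$ is again called $\sigma$. The one dimensional Sobolev inequality gives
\begin{equation}\label{sharp}
\|w^\sharp\|_\Gamma^2\ls\|w\|\|w\|_{H^1},\qquad\text{where } w^\sharp(y)=\sup_{|r|\le2r_0}|w(y+rn)| .
\end{equation}

\begin{lemma}\label{kink}
For each $r_1\in(0,r_0)$ we can write $v=v^\circ+\curl(r_+^2Y)$, where $v^\circ$ and $Y$ are smooth on $Q\times[0,T]$, $\dv v^\circ=0$, and $Y$ is supported in $\{|r|<r_1\}$. Moreover, $\|Y\|_{L^\infty}$ is bounded independently of $r_1$, and $2\mu\,n\times Y=-\nabla_\Gamma\sigma$ on $\Gamma$.
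\end{lemma}
\begin{proof}
Extend the tangential part of $v$ smoothly from $r\le0$ to $r>0$. The condition of zero divergence is a linear ordinary differential equation in $r$ for the normal part. Solving it, we get a smooth solenoidal field $v^-$ that equals $v$ for $r\le0$.

On $r\ge0$, the flux $2$-form of $v-v^-$ is closed and vanishes on $\Gamma$. Contracting it with $\partial_r$ and integrating from $0$ to $r$ gives a smooth vector potential of size $O(r^2)$. Hence $v-v^-=\curl(r^2Y_0)$ for $r\ge0$, with $Y_0$ smooth. Extend $Y_0$ smoothly to $r<0$ and put $Y=\zeta(2r/r_1)Y_0$. Then $v^\circ=v-\curl(r_+^2Y)$ equals $v^-$ near $\Gamma$, so it is smooth on $Q$. Finally, $[\partial_nv]=2n\times Y$, and the tangential part of \eqref{L2} is $\mu[\partial_nv]=-\nabla_\Gamma\sigma$.
\end{proof}

We shall use two functions of the phase variable,
\[
\psi(\phi)=\frac{3\phi-\phi^3}2,\qquad G(\phi)=-\frac1{c_2}\int_{-1}^\phi(1-\tau^2)\operatorname{artanh}\tau\,d\tau\quad(|\phi|\le1),
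\]
with $G=0$ outside $[-1,1]$. The function $G$ is even and $C^1$, and $G'$ is H\"older continuous with exponent $2/3$. We have
\begin{equation}\label{prof}
\psi'(\theta_0)=\frac2{c_0}\theta_0',\qquad G'(\theta_0)=-\frac{\rho\,\theta_0'}{c_2},\qquad\int_{\mathbb R}G(\theta_0)\,d\rho=1 .
\end{equation}
Let $\delta=\e|\ln\e|^2$, and define the truncated profile
\[
\theta_\e(\rho)=\sgn\rho+\zeta(2\e\rho/\delta)\big(\theta_0(\rho)-\sgn\rho\big).
\]
The difference $\theta_\e-\theta_0$ and its derivatives are smaller than any power of $\e$. We therefore use \eqref{prof} and the differential equations for $\theta_0$ also for $\theta_\e$, and do not display the resulting errors.

Next we attach a surface to $\phi(t)$. Let $S_\e$ be the spectral projection of $-\Delta_{\Gamma(0)}$ onto the eigenvalues at most $\e^{-2}$, carried to $\Gamma(t)$ by $X(t,\cdot)$. Then
\begin{equation}\label{S}
\|S_\e g\|_{H^j}\ls\e^{i-j}\|g\|_{H^i}\quad(0\le i\le j),\qquad\|g-S_\e g\|_\Gamma\ls\e^2\|g\|_{H^2}.
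\end{equation}
Define
\begin{equation}\label{h}
\tilde h(y)=-\frac12\int\eta\,\psi\big(\phi(y+rn)\big)\,dr,\qquad h=S_\e\tilde h,\qquad\Sigma=\{y+h(y)n(y):y\in\Gamma\}.
\end{equation}
When $h$ is small, let $d$ be the signed distance to $\Sigma$, oriented like $r$. Let $\nu=\nabla d$, and let $\pi$ be the nearest point projection onto $\Sigma$. From now on, $\theta,\theta',\theta''$ without an argument stand for $\theta_\e,\theta_\e',\theta_\e''$ evaluated at $d/\e$. Thus $\theta=\chi_\Sigma$ where $|d|\ge\delta$. We put
\begin{equation}\label{N}
\begin{gathered}
R=\phi-\theta,\qquad \|R\|_\e=\e^{-3/2}\big(\|R\|+\e\|\nabla R\|+\e^2\|\nabla^2R\|\big),\\
N=\|h\|_{H^2(\Gamma)}+\|R\|_\e+\e^b .
\end{gathered}
\end{equation}
By Agmon's inequality, $\|R\|_{L^\infty}\ls\|R\|_\e\le N$.

In every row of \eqref{table} we have $b>\max\{0,(a-1)/2\}$. Hence we can fix $\kappa$ and $\lambda$ with
\[
0<2\lambda<\kappa<b,\qquad\kappa-\lambda>(a-1)/2 .
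\]
\emph{In the rest of this section and in Sections 3, 4 and 6.2 we assume that}
\begin{equation}\label{boot}
N\le\e^\kappa .
\end{equation}
This assumption is removed in Section 5. Set $\vartheta=\e^{-\lambda}N$, $m_\e=\e\gamma/c_0$ and $\ell_\e=\gamma/(c_2\e)$. From \eqref{S} and the choice of $\kappa,\lambda$ we get
\begin{equation}\label{vt}
\|h\|_{C^1}+\|h\|_{H^{2+\lambda}}+\delta\ls\vartheta,\qquad\vartheta^2=o(N),\qquad\e\vartheta^2\ls\gamma .
\end{equation}
The values of $b$ are chosen so that
\begin{equation}\label{scales}
\e+|m_\e-m|+\sqrt{\e^3/\gamma}\ls N,\qquad
\begin{cases}\sqrt{\e/\gamma}\ls N&\text{if }a<1,\\ \sqrt\e\ls N&\text{if }a\ge1,\\ \ell_\e\ls N&\text{if }a>1.\end{cases}
\end{equation}

Let $z=r-h(y)$. We use $(y,z)$ as coordinates on the layer $\cT=\{|z|\le3\delta\}$, and write $|g|_z=\|g(\cdot,z)\|_\Gamma$. On $\Sigma$ we define
\[
\Lambda=1+|\II_\Sigma|,\qquad\Lambda_1=\Lambda^2+|\nabla_\Sigma\II_\Sigma|,
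\]
and we extend these two functions by composition with $\pi$.

\begin{lemma}\label{geom}
We have $\|\Lambda\|_{L^2(\Sigma)}\ls1$, $\ \e\|\Lambda^2\|_{L^2(\Sigma)}\ls\e+N^2$, and
\begin{equation}\label{curv}
\e\|\Lambda\|_{L^\infty}+\e\|\Lambda_1\|_{L^2(\Sigma)}+\e^2\|\Lambda_1\|_{L^\infty}\ls N .
\end{equation}
The function $d$ is smooth on $\cT$, where
\begin{equation}\label{dist}
|\nu-n|\ls\vartheta,\qquad d=z\big(1+O(\vartheta^2)\big),\qquad|\nabla^2d|\ls\Lambda,\qquad|\nabla^3d|\ls\Lambda_1 .
\end{equation}
Moreover, $|g\circ\pi|_z\ls\|g\|_{L^2(\Sigma)}$ for $g\in L^2(\Sigma)$ and $|z|\le3\delta$.
\end{lemma}
\begin{proof}
Since $\|h\|_{C^1}$ is small, $\Lambda\ls1+|\nabla^2h|$ and $\Lambda_1\ls1+|\nabla^2h|^2+|\nabla^3h|$ on $\Sigma$. By \eqref{S} and Agmon's inequality on $\Gamma$,
\[
\e\|\nabla^2h\|_{L^\infty}+\e\|\nabla^3h\|_\Gamma+\e^2\|\nabla^3h\|_{L^\infty}\ls\|h\|_{H^2}.
\]
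This proves the bounds on $\Lambda$ and $\Lambda_1$. Thus $\Sigma$ is a graph of slope $o(1)$ and curvature $o(1/\delta)$, so it has a tubular neighborhood much wider than $\delta$. There $\nabla^2d=\II_\Sigma(I+d\,\II_\Sigma)^{-1}$, with $\II_\Sigma$ evaluated at $\pi(x)$. This gives the last two bounds in \eqref{dist}. The first follows from \eqref{vt}, and the second from $\partial_zd=\nu\cdot n=1-\frac12|\nu-n|^2$.

Each level surface of $z$ in $\cT$ meets each normal segment of $\Sigma$ once, almost orthogonally. Hence $\pi$ maps it onto $\Sigma$ with Jacobian $1+o(1)$. This proves the last assertion.
\end{proof}

Two rules for integrals over the layer will be used repeatedly. First, $|\theta'|$, $|\theta''|$ and $|G'(\theta)|$ are $O(e^{-|z|/\e})$, and
\begin{equation}\label{layer}
|g|_z\le g_*(1+|z|/\e)^2\quad\Longrightarrow\quad\|g\,e^{-|z|/\e}\|_{L^2(\cT)}\ls\sqrt\e\,g_* .
\end{equation}
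Second, the volume element in the coordinates $(\pi,d)$ is
\[
J=\det(I+d\,\II_\Sigma)=1+dH_\Sigma+O(d^2\Lambda^2).
\]
Let $k(\rho)$ be even and exponentially decaying, and let $g=g_0+d\,g_1+O(d^2g_2)$, where the $g_i$ depend only on $\pi(x)$. The odd terms integrate to zero, so
\begin{equation}\label{mean}
\frac1\e\int_{|d|<\delta}k(d/\e)\,g\,dx=\int_{\mathbb R}k\int_\Sigma g_0+O\Big(\e^2\int_\Sigma\big(\Lambda^2|g_0|+\Lambda|g_1|+|g_2|\big)\Big).
\end{equation}

\section{The relative energy}

Let $\Psi=\eta\,(F+\sigma H-Kr)$, where the constant $K$ will be fixed in Proposition \ref{coer}. Define
\begin{align*}
\cF(t,\phi)&=E(\phi)+\frac12\int_Q\Psi\,\psi(\phi)+\frac1\e\int_Q\sigma\,G(\phi),\\
\cF_0(t,\Sigma)&=E_0(\Sigma)+\frac12\int_Q\Psi\chi_\Sigma+\int_\Sigma\sigma,\qquad\qquad
\cH(t)=\cF(t,\phi(t))-\cF_0(t,\Gamma(t)).
\end{align*}
The gradient of $\cF_0(t,\cdot)$ at $\Gamma(t)$ is $F-\Psi+\sigma H=0$. Therefore
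\begin{equation}\label{crit}
\Gamma(t)\text{ is a critical point of }\cF_0(t,\cdot)\text{ for every }t\text{ and every }K.
\end{equation}
The variational derivative of $\cF$ is
\begin{equation}\label{omega}
\omega=E'(\phi)-\omega^*,\qquad\text{where }\omega^*=-\frac12\Psi\,\psi'(\phi)-\frac\sigma\e\,G'(\phi).
\end{equation}
With $L=-\Delta+\e^{-2}W''(\theta)$, we split
\begin{equation}\label{fsplit}
f(\phi)=-\theta'\Delta d+f_R,\qquad f_R=\e LR+\e^{-1}(3\theta R^2+R^3),\qquad\|f_R\|\ls\sqrt\e N .
\end{equation}

We call a function $g$ on $\{|d|\le\delta\}$ \emph{tame} if $g=g\circ\pi+O(|d|\Lambda_1)$ and
\[
g(y+hn)=g_0(y)+O(|h|+|\nabla h|+|\nabla^2h|)\qquad\text{for some $g_0$ with }\|g_0\|_{C^2(\Gamma)}\ls1 .
\]
In that case $\|(g-g_0)\theta'\|\ls\sqrt\e N$, by Lemma \ref{geom} and \eqref{layer}. For example, $\Delta d$ is tame with $g_0=H$.

\begin{lemma}\label{expand}
(i) We have $B(\phi)=c_0|\Sigma|+O(\e N)$ and $\|G(\phi)-G(\theta)\|_{L^1}\ls\e^2N$. If $\|g\|_{C^2(Q)}\ls1$, then
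\[
\Big|\int_Qg\,(\phi-\chi_\Sigma)\Big|+\Big|\int_Qg\,(\psi(\phi)-\chi_\Sigma)\Big|+\Big|\frac1\e\int_Qg\,G(\phi)-\int_\Sigma g\Big|\ls\e N .
\]
(ii) If $\|g_0\|_{C^2(\Gamma)}\ls1$, then $|(f_R,g_0\theta')|\ls\e^2N$. If $g$ is tame, then $|(f_R,g\theta')|\ls\e N^2$.
\end{lemma}
\begin{proof}
(i) If $\phi$ is replaced by $\theta$, all errors are $O(\e^2)$. This follows from \eqref{mean} and from the oddness of $\theta_0-\sgn$ and $\psi(\theta_0)-\sgn$. To return to $\phi$, we use $\|R\|\le\e^{3/2}N$ and
\[
B(\phi)-B(\theta)=-(\theta'\Delta d,R)+O(\e\|\nabla R\|^2+\e^{-1}\|R\|^2)=O(\e^2N).
\]
In addition, $|G(\phi)-G(\theta)|\ls|R|\,(|G'(\theta)|+|R|^{2/3})$, whose integral is $O(\sqrt\e\,\|R\|)$.

(ii) Since $\theta_0'''=W''(\theta_0)\theta_0'$, we have
\[
L(g_0\theta')=-\theta'\Delta g_0-\e^{-1}\theta''(2\nabla g_0\cdot\nu+g_0\Delta d).
\]
This function has norm $O(\e^{-1/2})$. Hence $|(f_R,g_0\theta')|\ls\sqrt\e\,\|R\|+\e^{-1}\|R\|^2\ls\e^2N$. For tame $g$ we add the term $\|f_R\|\,\|(g-g_0)\theta'\|\ls\e N^2$.
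\end{proof}

The following elliptic estimate is proved in Section 6.2.

\begin{lemma}\label{elliptic}
Let $\cB=\e^{-1/2}\|f(\phi)+H\theta'\|$, where $H=H(y)$ is the mean curvature of $\Gamma$. Then
\[
\cB\ls N\ls\cB+\|h\|_\Gamma+\e^b .
\]
\end{lemma}

\begin{proposition}[Coercivity]\label{coer}
If $K$ is large enough, there are constants $c,C>0$ such that
\[
cN^2-C\e^{2b}\le\cH\le CN^2 .
\]
\end{proposition}
\begin{proof}
We expand the square in $\cB^2$, and then use \eqref{fsplit}, Lemma \ref{expand}(ii) and \eqref{mean}. Since $\e^2\int_\Sigma\Lambda^3\ls\e N$, this gives
\begin{align*}
\frac1{2\e}\|f(\phi)\|^2&=\frac12\cB^2+\frac1\e\int(\theta')^2\Big(H\Delta d-\frac{H^2}2\Big)-\frac1\e(f_R,H\theta')\\
&=\frac12\cB^2+c_0\int_\Sigma\Big(HH_\Sigma-\frac{H^2}2\Big)+O(\e N).
\end{align*}
Together with Lemma \ref{expand}(i), we obtain
\[
\cH=\frac12\cB^2+\mathcal G(h)+O(\e N),\qquad
\mathcal G(h)=\cF_0(t,\Sigma)-\cF_0(t,\Gamma)-\frac{c_0}2\int_\Sigma(H_\Sigma-H)^2 .
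\]
The part of $\mathcal G$ that contains $K$ is $-\frac K2\int r(\chi_\Sigma-\chi_\Gamma)=\frac K2(1+o(1))\|h\|_\Gamma^2$.

The remaining part has the form $\int_\Gamma p_0(y,h,\nabla h)+p_1(y,h,\nabla h):\nabla^2h$ with smooth $p_0,p_1$, because the terms $H_\Sigma^2$ cancel. It vanishes at $h=0$, and so does its first variation, by \eqref{crit}. By Taylor's formula it is bounded by $C\|h\|_{H^1}\|h\|_{H^2}\le C\|h\|_\Gamma^{1/2}N^{3/2}$, with $C$ independent of $K$.

The upper bound on $\cH$ is now clear. By Lemma \ref{elliptic},
\[
\cH\ge cN^2+\Big(\frac K4-C\Big)\|h\|_\Gamma^2-C\|h\|_\Gamma^{1/2}N^{3/2}-C\e^{2b}-C_K\,\e N,
\]
where $c$ and $C$ do not depend on $K$. We take $K$ large and apply Young's inequality.
\end{proof}

The constant $K$ is fixed from now on. The next result controls the change of $\cF$ under a flow that does not distort the profile. We write $\partial_t\cF$ and $\partial_t\cF_0$ for the derivatives at fixed $\phi$ and fixed $\Sigma$.

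\begin{proposition}[Transport estimate]\label{transport}
Let $Z^\circ=Z_0+Z_1$. Assume that $Z_0$ is smooth on $Q\times[0,T]$, independent of $\e$, and satisfies $Z_0\cdot n=\cV$ on $\Gamma(t)$ for all $t$. Assume also that $\|Z_1\|_{C^4(Q)}\ls N$. Let $Z$ be a vector field with $Z=Z^\circ$ on $\Sigma$, $\|Z\|_{W^{1,\infty}(Q)}\ls1$ and $\|Z\|_{W^{2,\infty}(Q\setminus\Sigma)}\ls\e^{-1}$. Put
\begin{equation}\label{tZ}
\tZ=Z+\zeta(d/\delta)\,(Z\circ\pi-Z).
\end{equation}
Then
\begin{equation}\label{tr}
\Big|\partial_t\cF(t,\phi)-(\omega,\tZ\cdot\nabla\phi)-\frac d{dt}\cF_0(t,\Gamma(t))\Big|\ls N^2 .
\end{equation}
\end{proposition}
\begin{proof}
\textbf{Step 1. The field $\tZ$.} For a function $g$ on $\Sigma$,
\[
\nabla(g\circ\pi)=(I+d\,\II_\Sigma)^{-1}\nabla_\Sigma g,\qquad
\Delta(g\circ\pi)=J^{-1}\dv_\Sigma\big(J(I+d\,\II_\Sigma)^{-2}\nabla_\Sigma g\big).
\]
We have $|\nabla_\Sigma Z^\circ|\ls1$ and $|\nabla^2_\Sigma Z^\circ|\ls\Lambda$, so $|\nabla^2(Z\circ\pi)|\ls\Lambda+|d|\Lambda_1$. By \eqref{curv} and $N|\ln\e|^2\le1$,
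\[
|\tZ-Z|\ls\delta,\qquad|\nabla\tZ|\ls1,\qquad|\nabla^2\tZ|\ls\e^{-1}\qquad\text{in }Q.
\]
On $\{|d|\le\delta\}$ we have $\tZ=Z^\circ\circ\pi$, and hence $(\nu\cdot\nabla)\tZ=0$. In this set let $q=\nu\cdot\Delta\tZ+2\nabla\tZ:\nabla^2d$. The above formulas give
\begin{equation}\label{exp}
\begin{aligned}
\Delta d&=H_\Sigma+d\,O(\Lambda^2)+O(d^2\Lambda^3),\\
\dv\tZ&=\dv_\Sigma Z^\circ+d\,O(\Lambda)+O(d^2\Lambda^2),\\
q&=q_\Sigma+d\,O(\Lambda_1)+O(d^2\Lambda\Lambda_1).
\end{aligned}
\end{equation}
Here the coefficients of $1$ and $d$ depend only on $\pi(x)$, and
\[
q_\Sigma=\nu\cdot\Delta_\Sigma Z^\circ+2\nabla_\Sigma Z^\circ:\II_\Sigma=O(\Lambda).
\]
Recall that $-q_\Sigma$ is the variation of $H_\Sigma$ along $Z^\circ$. On $\Sigma$, the functions $q-\Delta d\,\dv\tZ$ and $\tZ\cdot\nu$ are affine in $\nabla^2h$, with coefficients that are $C^2$ functions of $(y,h,\nabla h)$. Together with \eqref{exp}, this shows that both are tame.

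\textbf{Step 2. The bending term.} Write $f=f(\phi)$ and
\[
I_b=-\big((-\Delta+\e^{-2}W''(\phi))f,\ \tZ\cdot\nabla\phi\big).
\]
Since $(-\Delta+\e^{-2}W''(\phi))\nabla\phi=\e^{-1}\nabla f$, integration by parts yields
\[
I_b=\int_Q\frac{f^2}{2\e}\dv\tZ+f\big(\Delta\tZ\cdot\nabla\phi+2\nabla\tZ:\nabla^2\phi\big).
\]
Because $(\nu\cdot\nabla)\tZ=0$ in the layer, we have $\Delta\tZ\cdot\nabla\theta+2\nabla\tZ:\nabla^2\theta=\e^{-1}\theta'q$, with no term of order $\e^{-2}$. Inserting $\phi=\theta+R$ and \eqref{fsplit}, we find $I_b=I_1+I_2+I_3+I_4$, where
\begin{align*}
I_1&=\frac1\e\int(\theta')^2\Big(\frac12(\Delta d)^2\dv\tZ-q\,\Delta d\Big),\\
I_2&=\frac1\e\big(f_R,\ (q-\Delta d\,\dv\tZ)\,\theta'\big),\\
I_3&=\int\frac{f_R^2}{2\e}\dv\tZ+f_R\big(\Delta\tZ\cdot\nabla R+2\nabla\tZ:\nabla^2R\big),\\
I_4&=-\int\theta'\Delta d\,\big(\Delta\tZ\cdot\nabla R+2\nabla\tZ:\nabla^2R\big).
\end{align*}
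By \eqref{mean} and \eqref{exp},
\[
I_1=c_0\int_\Sigma\Big(\frac12H_\Sigma^2\dv_\Sigma Z^\circ-H_\Sigma q_\Sigma\Big)+O\Big(\e^2\int_\Sigma\Lambda_1^2\Big).
\]
The main term is the first variation of $\frac{c_0}2\int_\Sigma H_\Sigma^2$ along $Z^\circ$, and the error is $O(N^2)$ by \eqref{curv}. Lemma \ref{expand}(ii) gives $|I_2|\ls N^2$. Next,
\[
|I_3|\ls\e^{-1}\|f_R\|^2+\|f_R\|\big(\e^{-1}\|\nabla R\|+\|\nabla^2R\|\big)\ls N^2 .
\]
In $I_4$ we integrate by parts once. Since $\nabla\theta'\cdot\nabla\tZ_i=0$, no derivative falls on $\theta'$, and
\[
|I_4|=\Big|\sum_i\int\theta'\big(\Delta d\,\Delta\tZ_i+2\nabla\Delta d\cdot\nabla\tZ_i\big)\partial_iR\Big|\ls\|\theta'\Lambda_1\|\,\|\nabla R\|\ls N^2 .
\]

\textbf{Step 3. The lower order terms.} By \eqref{mean}, Lemma \ref{expand}(ii) and $\|f\|\,\|\nabla R\|\ls\e N$,
\[
-(f,\tZ\cdot\nabla\phi)=c_0\int_\Sigma H_\Sigma\,Z^\circ\cdot\nu+O(N^2).
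\]
In the other terms we integrate by parts, replace $\phi$ by $\theta$ as in Lemma \ref{expand}(i), and apply \eqref{mean} to the even profiles $\theta_0'$, $(\psi(\theta_0))'$ and $G(\theta_0)$. Up to errors $O(\e N)$,
\begin{gather*}
-\int\tZ\cdot\nabla\phi=-2\int_\Sigma Z^\circ\cdot\nu,\qquad
-\frac12\int\Psi\,\tZ\cdot\nabla\psi(\phi)=-\int_\Sigma\Psi\,Z^\circ\cdot\nu,\\
-\frac1\e\int\sigma\,\tZ\cdot\nabla G(\phi)=\int_\Sigma\big(Z^\circ\cdot\nabla\sigma+\sigma\dv_\Sigma Z^\circ\big).
\end{gather*}
The right-hand sides are the first variations of the corresponding sharp functionals. Lemma \ref{expand}(i) applies to the factors $A(\phi)-\alpha_\e$ and $B(\phi)-\beta_\e$, and to $\partial_t\cF$. Denoting first variations by $D$, we conclude that
\begin{equation}\label{red}
\partial_t\cF(t,\phi)-(\omega,\tZ\cdot\nabla\phi)=\partial_t\cF_0(t,\Sigma)+D\cF_0(t,\Sigma)[Z^\circ]+O(N^2).
\end{equation}

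\textbf{Step 4. Cancellation of the linear part.} Let $\Sigma_k$ be the graph of a function $k$ over $\Gamma(t)$, and put
\[
\mathcal D_0(k)=\partial_t\cF_0(t,\Sigma_k)+D\cF_0(t,\Sigma_k)[Z_0],\qquad\mathcal D_1(k)=D\cF_0(t,\Sigma_k)[Z_1].
\]
By the formulas in Steps 2 and 3, these are polynomials in integrals over $\Gamma$. The integrands have degree at most two in $\nabla^2k$, and their coefficients are $C^2$ functions of $(y,k,\nabla k)$. By \eqref{crit}, $\mathcal D_1(0)=0$. Since $\|h\|_{C^1}$ is small, Taylor's formula gives
\[
|\mathcal D_1(h)|\ls\|Z_1\|_{C^4}\|h\|_{H^2}\ls N^2,\qquad\mathcal D_0(h)=\mathcal D_0(0)+\mathcal D_0'(0)h+O(N^2).
\]
Let $X_\tau$ be the flow of $Z_0$ from time $t$ to time $t+\tau$. It maps $\Gamma(t)$ onto $\Gamma(t+\tau)$. The smooth function $j(\tau,s)=\cF_0(t+\tau,X_\tau(\Sigma_{sh}))$ satisfies $\partial_\tau j(0,s)=\mathcal D_0(sh)$. By \eqref{crit}, $\partial_sj(\tau,0)=0$ for all $\tau$. Hence $\mathcal D_0(0)=\frac d{dt}\cF_0(t,\Gamma(t))$ and $\mathcal D_0'(0)h=0$. Now \eqref{tr} follows from \eqref{red}.
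\end{proof}

In both propositions we have used $|\alpha_\e-\alpha|+|\beta_\e-\beta|\ls\e^2$. This is a standing hypothesis, which is repeated in Theorem \ref{main}.

\section{The corrected velocity}

We shall compare $u$ with the solenoidal field
\begin{equation}\label{V}
V=v^\circ+s\,v_1+\curl\big(z_+^2\,Y+\eta z\,Y_1\big),\qquad\text{and we set } w=u-V .
\end{equation}
Here $v^\circ$ and $Y$ come from Lemma \ref{kink}, with $r_1$ to be fixed in Lemma \ref{mom}. The term $z_+^2Y$ moves the jump of $\nabla v$ from $\Gamma$ to $\Sigma$. If $a\le1$, we take $s=0$ and $v_1=Y_1=0$.

Let $a>1$. Since $H$ is not constant, the field
\[
v_1=-\|\nabla_\Gamma H\|_\Gamma^{-2}\curl(\eta\,n\times\nabla_\Gamma H)
\]
is smooth. On $\Gamma$ one has $n\cdot\curl(n\times\nabla_\Gamma g)=\Delta_\Gamma g$ for every $g$. Therefore
\[
\int_\Gamma\dv_\Gamma v_1=\int_\Gamma H\,v_1\cdot n=1 .
\]
As $\dv_\Gamma v^\circ=\dv_\Gamma v=0$, there is a first order linear differential operator $\mathcal L$ on $\Gamma(t)$, with smooth coefficients, such that
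\begin{equation}\label{Lh}
(\dv_\Sigma v^\circ)(y+hn)=\mathcal Lh+O(h^2+|\nabla h|^2).
\end{equation}
We define the number $s(t)$, the mean-free function $\Phi$ on $\Gamma$, and the field $Y_1$ by
\begin{equation}\label{Phi}
s=\int_\Gamma(\ell_\e\sigma-\mathcal Lh),\qquad\Delta_\Gamma\Phi=\mathcal Lh+s\dv_\Gamma v_1-\ell_\e\sigma,\qquad Y_1=n\times\nabla_\Gamma\Phi .
\end{equation}
The choice of $s$ makes the equation for $\Phi$ solvable. By elliptic regularity, \eqref{vt} and \eqref{scales},
\begin{equation}\label{Phib}
|s|+\|\Phi\|_{H^3}\ls N,\qquad\|\Phi\|_{C^2}\ls\|\Phi\|_{H^{3+\lambda}}\ls\vartheta .
\end{equation}

For all $a$, we have
\begin{equation}\label{Vv}
V-v=s\,v_1+\curl\Xi,\qquad\Xi=(z_+^2-r_+^2)Y+\eta z\,Y_1 .
\end{equation}
Differentiating, we get $\|V\|_{L^\infty}\ls1$, $\|V-v\|\ls N$, and
\begin{equation}\label{gradV}
\big\|\nabla(V-v)-2(1_{z>0}-1_{r>0})\,(n\times Y)\otimes n\big\|\ls N .
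\end{equation}

We apply Proposition \ref{transport} with
\[
Z_0=v^\circ-m\Psi n,\qquad Z_1=s\,v_1+(m-m_\e)\Psi n,\qquad Z=Z^\circ+2z_+\,n\times Y+z_+^2\curl Y .
\]
Its hypotheses follow from \eqref{L3}, the relation $m\sigma=0$, \eqref{scales}, \eqref{Phib} and $|\nabla^2h|\ls\e^{-1}$. Let $\tZ$ be given by \eqref{tZ}. Since
\[
V-Z=m_\e\Psi n-2z_+\nabla h\times Y+\curl(\eta zY_1),
\]
we have $\|V-\tZ\|_{L^\infty}\ls1$ for all $a$, and $\|V-\tZ\|_{L^\infty}\ls\vartheta$ for $a>1$. By \eqref{gamma} and \eqref{vt}, in every case
\begin{equation}\label{VZ}
\e\|V-\tZ\|_{L^\infty}^2\ls\gamma .
\end{equation}

The membrane laws in \eqref{table} enter through the following lemma.

\begin{lemma}\label{res}
The function $\cR=(V-\tZ)\cdot\nabla\phi+\gamma\omega^*$ satisfies $\|\cR\|^2\ls\gamma N^2$.
\end{lemma}
\begin{proof}
By \eqref{prof} and \eqref{omega},
\[
\cR=\frac{\theta'}\e\,\mathsf e+(V-\tZ)\cdot\nabla R-\frac\gamma2\Psi\big(\psi'(\phi)-\psi'(\theta)\big)-\frac\gamma\e\sigma\big(G'(\phi)-G'(\theta)\big),
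\]
where
\[
\mathsf e=(V-Z^\circ\circ\pi)\cdot\nu-m_\e\Psi+\ell_\e\sigma d .
\]
The squared norm of the second term is $O(\gamma N^2)$ by \eqref{VZ}, and that of the third is $O(\gamma^2\e^3N^2)$. The fourth term occurs only if $a\ge1$. Its squared norm is then $\ls\gamma^2\e^{-2}\|R\|^{4/3}\ls\gamma\e N^{4/3}\ls\gamma N^2$. By \eqref{layer}, it remains to prove that
\begin{equation}\label{goal}
|\mathsf e|_z\ls\sqrt{\e\gamma}\,N\,(1+|z|/\e)^2 .
\end{equation}
Any contribution of size $O(z^2)$ satisfies this bound, because $\e^3\ls\gamma N^2$.

Let $v'=v^\circ+sv_1$. This field is smooth and solenoidal, so
\[
(v'-v'\circ\pi)\cdot\nu=-d\,(\dv_\Sigma v')\circ\pi+O(d^2).
\]
Let $\mathsf d(y)=(\dv_\Sigma v')(y+hn)$. The gradient of $(\dv_\Sigma v')\circ\pi$ is $O(\Lambda)$, whence $|(\dv_\Sigma v')\circ\pi-\mathsf d|_z\ls|z|$.

The field $\nabla z\times\nu$ vanishes on $\Sigma$. Moreover, $\partial_z\nabla z=O(\vartheta)$ and $\partial_z\nu=\nabla^2d\,(n-\nu)=O(\vartheta\Lambda)$. Thus
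\begin{equation}\label{cross}
|\nabla z\times\nu|_z\ls\vartheta|z| .
\end{equation}
In particular, $|\nu\cdot\curl(z_+^2Y)|_z\ls z^2$.

The terms of $\mathsf e$ that contain $m_\e$ add up to
\[
m_\e\big((\Psi\,n\cdot\nu)\circ\pi-\Psi\big)=O\big(m_\e(|z|+\vartheta^2)\big).
\]
They satisfy \eqref{goal}, since $m_\e\ls\sqrt{\e\gamma}$. It therefore suffices to show that
\begin{equation}\label{goal2}
|\mathsf e_1|_z\ls|z|\sqrt{\gamma/\e}\,N,\qquad\text{where }\mathsf e_1=d\,(\ell_\e\sigma-\mathsf d)+\nu\cdot\curl(zY_1).
\end{equation}

\textbf{Case} $a<1$. Here $|\mathsf e_1|\ls|z|$, and $\sqrt{\gamma/\e}\,N\gtrsim1$ by \eqref{scales}.

\textbf{Case} $a=1$. The membrane law says that $\ell_\e\sigma=\dv_\Gamma v$. Hence $\ell_\e\sigma-\mathsf d=O(|h|+|\nabla h|)$, and $|\mathsf e_1|_z\ls|z|N$.

\textbf{Case} $a>1$. We have
\[
\nu\cdot\curl(zY_1)=\nu\cdot(\nabla z\times Y_1)+z\,\nu\cdot\curl Y_1 .
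\]
By \eqref{cross} and $\|Y_1\|_{L^\infty}\ls N$, the first term is $O(|z|\vartheta N)$ in the norm $|\cdot|_z$. Since $|r|+|\nu-n|\ls\vartheta$ in $\cT$, the second term equals
\[
d\,\Delta_\Gamma\Phi+O\big(|z|\vartheta(|\nabla\Phi|+|\nabla^2\Phi|)\big).
\]
By \eqref{Lh}--\eqref{Phib}, $\|\ell_\e\sigma-\mathsf d+\Delta_\Gamma\Phi\|_\Gamma\ls\vartheta N$. Thus $|\mathsf e_1|_z\ls|z|\vartheta N$, and \eqref{goal2} follows from $\e\vartheta^2\ls\gamma$.
\end{proof}

A dot will denote the time derivative at a fixed point of the reference surface $\Gamma(0)$. It commutes with $S_\e$. By \eqref{h}, $h$ is of class $H^1$ in time, with values in a finite dimensional space of smooth functions.

\begin{lemma}\label{hdot}
There is a constant $C_1$, independent of $r_1$, such that for almost every $t$,
\[
\|\dot h\|_\Gamma\le C_1\sqrt\e\,\gamma\|\omega\|+C\big(\|w\|^{1/2}\|w\|_{H^1}^{1/2}+N\big).
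\]
\end{lemma}
\begin{proof}
Equation \eqref{PF} can be written as $\phi_t=-(w+\tZ)\cdot\nabla\phi-\gamma\omega-\cR$. Let $\xi=\dot X+r\dot n$. This is a smooth field with $\xi\cdot n=\cV$. Differentiating \eqref{h}, we get
\[
\dot{\tilde h}=\frac12\int\eta\,\psi'(\phi)\big((w+\tZ-\xi)\cdot\nabla\phi+\gamma\omega+\cR\big)\,dr .
\]
By Agmon's inequality on the level surfaces of $r$,
\[
\sup_y\int\eta^2\,\psi'(\phi)^2\,dr\ls\e+\|R\|\|R\|_{H^2}\ls\e .
\]
Consequently,
\[
\|\dot h\|_\Gamma\le C_1\sqrt\e\,\big\|(w+\tZ-\xi)\cdot\nabla\phi+\gamma\omega+\cR\big\|_{L^2(\{|r|<2r_0\})} .
\]
We have $\sqrt\e\,\|w\cdot\nabla\theta\|\ls\|w^\sharp\|_\Gamma$, and
\[
\sqrt\e\,\|w\cdot\nabla R\|\le\sqrt\e\,\|w\|_{L^3}\|\nabla R\|_{L^6}\ls\|w\|_{L^3}.
\]
Both are $O(\|w\|^{1/2}\|w\|_{H^1}^{1/2})$. On $\Gamma$ we have $(Z^\circ-\xi)\cdot n=Z_1\cdot n=O(N)$, so that $|(Z^\circ\circ\pi-\xi)\cdot\nu|_z\ls N+|z|$. Hence the term $(\tZ-\xi)\cdot\nabla\theta$ contributes $O(N)$, while $(\tZ-\xi)\cdot\nabla R$ contributes $O(\e N)$. Finally, $\sqrt\e\,\|\cR\|\ls N$ by Lemma \ref{res}.
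\end{proof}

\begin{lemma}\label{mom}
Let $\mathcal M=(V_t+V\cdot\nabla V,w)+\mu(\nabla V,\nabla w)-(\omega^*,w\cdot\nabla\phi)$. If $r_1$ is fixed sufficiently small, then for almost every $t$,
\[
|\mathcal M|\le\frac\mu4\|\nabla w\|^2+\frac\gamma4\|\omega\|^2+C\big(\|w\|^2+N^2\big).
\]
\end{lemma}
\begin{proof}
In this proof, $\simeq$ means equality up to $O(N\|w\|_{H^1})$. We write $w_h(y)=w(y+hn)$. Since $w$ is solenoidal,
\[
(\omega^*,w\cdot\nabla\phi)=\frac12\big(\psi(\phi),w\cdot\nabla\Psi\big)+\frac1\e\big(G(\phi),w\cdot\nabla\sigma\big).
\]
We have $\int|\psi(\phi)-\chi_\Gamma||w|\ls(\e+\|h\|_\Gamma)\|w^\sharp\|_\Gamma+\|R\|\|w\|$. So the first term is
\[
\simeq\frac12(\chi_\Gamma,w\cdot\nabla\Psi)=-\int_\Gamma(F+\sigma H)\,w\cdot n .
\]
The second term occurs only if $a\ge1$. In it we replace $G(\phi)$ by $G(\theta)$, at the cost $O(\e^{-1}\|R\|\|w\|)$. We then pass to the coordinates $(y,z)$, and replace $d$ by $z$ and $\nabla\sigma\,dx$ by $\nabla_\Gamma\sigma\,dy\,dz$. This costs $O((\vartheta^2+\e+\|h\|_\Gamma)\|w^\sharp\|_\Gamma)$. Finally, we use $|w-w_h|_z\ls|z|^{1/2}\|\nabla w\|$, together with $\sqrt\e\ls N$ and \eqref{prof}. The result is
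\begin{equation}\label{m1}
(\omega^*,w\cdot\nabla\phi)\simeq\int_\Gamma\big(\nabla_\Gamma\sigma\cdot w_h-(F+\sigma H)\,w\cdot n\big).
\end{equation}
By \eqref{gradV} and Lemma \ref{kink},
\begin{equation}\label{m2}
\mu(\nabla(V-v),\nabla w)\simeq-\int_\Gamma\int_0^{h(y)}2\mu\,(n\times Y)(y)\cdot\partial_rw\,dr\,dy=\int_\Gamma\nabla_\Gamma\sigma\cdot(w_h-w).
\end{equation}
Also, $(V\cdot\nabla V-v\cdot\nabla v,w)=-(V\otimes V-v\otimes v,\nabla w)\simeq0$. When we combine this with \eqref{weakv}, \eqref{m1} and \eqref{m2}, all surface integrals cancel. By \eqref{Vv}, we are left with
\[
\mathcal M\simeq(V_t-v_t,w)=(\Xi_t,\curl w)+((s\,v_1)_t,w).
\]

Since $z_t=r_t-\dot h+O(|\nabla h|)$,
\[
\partial_t\big((z_+^2-r_+^2)Y\big)=-2z_+\dot h\,Y+O(|h|+|\nabla h|).
\]
The norm of this function is at most $C_2r_1\|\dot h\|_\Gamma+CN$, with $C_2$ independent of $r_1$.

If $a>1$, the affine map $h\mapsto(s,\nabla_\Gamma\Phi)$ defined by \eqref{Phi} has a constant part of size $O(\ell_\e)$. Its linear part is bounded from $L^2(\Gamma)$ to $\mathbb R\times L^2(\Gamma)$, because $\mathcal L$ maps $L^2$ to $H^{-1}$. Both parts depend smoothly on $t$. Hence
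\[
\|(s\,v_1)_t\|+\|(\eta zY_1)_t\|\ls\|\dot h\|_\Gamma+N .
\]
Lemma \ref{hdot} now gives
\[
|\mathcal M|\le C_*\sqrt\gamma\,\|\omega\|\|w\|_{H^1}+C\big(\|w\|^{1/2}\|w\|_{H^1}^{1/2}+N\big)\|w\|_{H^1}.
\]
Here $C_*=O(\sqrt{\e\gamma})=o(1)$ if $a>-1$, and $C_*=C_1C_2\sqrt{\gamma_0}\,r_1$ if $a=-1$. We choose $r_1$ small and apply Young's inequality.
\end{proof}

\section{The sharp interface limit}

We can now prove the main result. Recall that $h$, $R$ and $\|\cdot\|_\e$ are defined in \eqref{h} and \eqref{N}.

\begin{theorem}\label{main}
Let $\mu,\gamma_0>0$, $M_1,M_2\ge0$, $-1\le a<2$ and $\gamma=\gamma_0\e^a$. Let $b$ be given by \eqref{table}. Suppose that $(v,p,\Gamma,\sigma)$ is a smooth solution of \eqref{L1}--\eqref{table} on $[0,T]$, in the sense of Definition \ref{smooth}. For every $C_0>0$ there are $\e_0,C>0$ with the following property.

Let $0<\e<\e_0$ and $|\alpha_\e-\alpha|+|\beta_\e-\beta|\le C_0\e^2$. Let $(u,\phi)$ be any weak solution of \eqref{NS}--\eqref{PF} such that
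\begin{equation}\label{prep}
\|u(0)-v(0)\|+\|h(0)\|_{H^2}+\|R(0)\|_\e\le C_0\e^b .
\end{equation}
Then
\begin{equation}\label{conv}
\sup_{0\le t\le T}\big(\|u(t)-v(t)\|+\|h(t)\|_{H^2(\Gamma(t))}+\|R(t)\|_\e\big)\le C\e^b .
\end{equation}
Moreover, $\int_0^T\|\nabla(u-v)\|^2dt\le C\e^b$, and for all $t\in[0,T]$,
\begin{equation}\label{conv2}
\|\phi-\chi_\Gamma\|_{L^1}+\operatorname{dist}_{\rm Haus}\big(\{\phi=0\},\Gamma\big)+|E(\phi)-E_0(\Gamma)|+\big|B(\phi)-c_0|\Gamma|\big|\le C\e^b .
\end{equation}
\end{theorem}
\begin{proof}
The function $h$ is continuous in time. As long as $\|h\|_{H^2}<2\e^\kappa$, the remainder $R$ is well defined and continuous in $H^2$, so $N$ is continuous. By \eqref{prep}, $N(0)<\e^\kappa$ for small $\e$. Let $T_*\in(0,T]$ be the largest time such that \eqref{boot} holds on $[0,T_*]$. On this interval, consider
\[
\mathcal E=\frac12\|w\|^2+\cH=\Big(\frac12\|u\|^2+E(\phi)\Big)-(u,V)+\frac12\|V\|^2+(\cF-E)-\cF_0(t,\Gamma(t)).
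\]
For fixed $\e$, the field $V$ belongs to $H^1(0,T_*;L^2)\cap L^\infty(0,T_*;W^{1,\infty})$. It is therefore an admissible test function in \eqref{NS}, and
\[
\frac d{dt}(u,V)=(u,V_t)+(u\cdot\nabla V,u)-\mu(\nabla u,\nabla V)+(E'(\phi),V\cdot\nabla\phi).
\]
By \eqref{PF} and the chain rule,
\[
\frac d{dt}(\cF-E)=\partial_t\cF+(\omega^*,u\cdot\nabla\phi)+\gamma(\omega^*,E'(\phi)).
\]
We combine these two identities with \eqref{EI}. In doing so we use $E'(\phi)=\omega+\omega^*$, the relation $V\cdot\nabla\phi+\gamma\omega^*=\tZ\cdot\nabla\phi+\cR$, and
\[
(u\cdot\nabla V,u)=(V\cdot\nabla V,w)-(w\cdot\nabla w,V).
\]
This gives
\begin{align*}
\mathcal E(t)&+\int_0^t\big(\mu\|\nabla w\|^2+\gamma\|\omega\|^2\big)\le\mathcal E(0)+\int_0^t\big((w\cdot\nabla w,V)-\mathcal M-(\omega,\cR)\big)\\
&\qquad\qquad+\int_0^t\Big(\partial_t\cF-(\omega,\tZ\cdot\nabla\phi)-\frac d{dt}\cF_0(\cdot,\Gamma)\Big).
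\end{align*}
Since $V$ is bounded, $|(w\cdot\nabla w,V)|\le\frac\mu4\|\nabla w\|^2+C\|w\|^2$. By Lemma \ref{res}, $|(\omega,\cR)|\le\frac\gamma4\|\omega\|^2+CN^2$. The other terms are estimated in Lemma \ref{mom} and Proposition \ref{transport}. Thus
\[
\mathcal E(t)+\frac12\int_0^t\big(\mu\|\nabla w\|^2+\gamma\|\omega\|^2\big)\le\mathcal E(0)+C\int_0^t\big(\|w\|^2+N^2\big).
\]
Proposition \ref{coer} gives $\|w\|^2+N^2\ls\mathcal E+C\e^{2b}$. Together with \eqref{prep} and $\|V-v\|\ls N$, it also gives $\mathcal E(0)\ls\e^{2b}$. By Gronwall's inequality,
\begin{equation}\label{gron}
\sup_{[0,T_*]}\big(\|w\|^2+N^2\big)+\int_0^{T_*}\|\nabla w\|^2\le C\e^{2b},
\end{equation}
with $C$ independent of $\e$ and $T_*$. Since $b>\kappa$, we get $N\le\frac12\e^\kappa$ on $[0,T_*]$ for small $\e$. Hence $T_*=T$, and \eqref{conv} follows.

By \eqref{gradV}, $\|\nabla(V-v)\|^2\ls N$, so \eqref{gron} gives the bound on $\nabla(u-v)$. Next, $\|\phi-\chi_\Gamma\|_{L^1}\ls\e+\|h\|_\Gamma+\|R\|$. Since $\|R\|_{L^\infty}\ls N$, every zero of $\phi$ satisfies $|d|\ls\e N$, and every normal segment of $\Gamma$ contains a zero. As $\|h\|_{L^\infty}\ls N$, this bounds the Hausdorff distance. The last two terms in \eqref{conv2} are bounded by Lemma \ref{expand}(i) and $|\cH|\ls\e^{2b}$.
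\end{proof}

\begin{corollary}\label{cor}
Let $(v,p,\Gamma,\sigma)$ be a smooth solution on $[0,T]$ with $\alpha=\int_Q\chi_{\Gamma(0)}$ and $\beta=c_0|\Gamma(0)|$. Take
\[
u(0)=v(0),\qquad\phi(0)=\theta_\e\big(r(\cdot,0)/\e\big),\qquad\alpha_\e=A(\phi(0)),\qquad\beta_\e=B(\phi(0)).
\]
Then, for small $\e$, every weak solution satisfies \eqref{conv} and \eqref{conv2}. If $1<a<2$, then for any $M_1,M_2\ge0$,
\[
\sup_{0\le t\le T}\big(|A(\phi(t))-A(\phi(0))|+|B(\phi(t))-B(\phi(0))|\big)\le C\e^b .
\]
\end{corollary}
\begin{proof}
Since $\psi\circ\theta_\e$ is odd, $h(0)=0$, and hence $R(0)=0$. The proof of Lemma \ref{expand}(i) shows that $\alpha_\e-\alpha$ and $\beta_\e-\beta$ are $O(\e^2)$. So Theorem \ref{main} applies. If $a>1$, the limit flow preserves $\int_Q\chi_\Gamma$ and $|\Gamma|$, and the last assertion follows from \eqref{conv2}.
\end{proof}

\begin{remark}
Suppose that the same body force $g\in L^2(0,T;L^2)$ is added to \eqref{NS} and \eqref{L1}, and that its work is added to \eqref{EI}. The two resulting terms $(g,w)$ cancel in the above proof. Hence Theorem \ref{main} also holds for vesicles in driven flows.
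\end{remark}

\section{Appendices}

\subsection{A formal derivation of the membrane laws}

The following computation explains \eqref{table}. It is not used in the proofs. Suppose that $\phi\approx\theta_0(\rho)$ with $\rho=r/\e$, and that $u\approx v$. By incompressibility, $n\cdot\partial_nv=-\dv_\Gamma v$ on $\Gamma$. Therefore
\[
\phi_t+u\cdot\nabla\phi\approx\frac{\theta_0'}\e\,(v\cdot n-\cV)-\rho\,\theta_0'\,\dv_\Gamma v .
\]
The two profiles are orthogonal, so the dissipation in \eqref{PF} becomes
\[
\frac1\gamma\|\phi_t+u\cdot\nabla\phi\|^2\approx\frac{c_0}{\e\gamma}\int_\Gamma(v\cdot n-\cV)^2+\frac{c_2\e}\gamma\int_\Gamma(\dv_\Gamma v)^2 .
\]
The first coefficient is finite for $a=-1$. For $a>-1$ it diverges, which forces $\cV=v\cdot n$. The second coefficient is a dilatational surface viscosity. It tends to zero for $a<1$ and equals $c_2/\gamma_0$ for $a=1$. For $a>1$ it diverges, which forces $\dv_\Gamma v=0$.

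\subsection{Proof of Lemma \ref{elliptic}}

The bound $\cB\ls N$ follows from \eqref{fsplit} and the tameness of $\Delta d$. For the other bound, let $\cB_1$ denote any quantity of the form
\[
C\big(\cB+\|h\|_{H^1}+\e\big)+o(N).
\]
It suffices to prove that $\|h\|_{H^2}+\|R\|_\e\le\cB_1$. Indeed, the term $o(N)$ can then be absorbed, and $\|h\|_{H^1}\ls\|h\|_\Gamma^{1/2}N^{1/2}$. We write $\Theta=\theta_0'(z/\e)$.

\textbf{Step 1. Reduction to a cylinder.} The mean curvature of the graph $\Sigma$ is
\[
H_\Sigma=H-\Delta_\Gamma h+O(|h|+|\nabla h|+\vartheta|\nabla^2h|).
\]
Since $\nu\cdot\nabla\Delta d=-|\nabla^2d|^2$, we also have $|\partial_z\Delta d|\ls\Lambda^2+\vartheta\Lambda_1$. By Lemma \ref{geom},
\[
|H-\Delta d-\Delta_\Gamma h|_z\le\cB_1(1+|z|/\e).
\]
By \eqref{dist}, $|\theta'-\Theta|=o(1)e^{-|z|/\e}$ in $\cT$. The nonlinear part of $f_R$ has norm $O(\sqrt\e N^2)$. So \eqref{fsplit} and \eqref{layer} give
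\begin{equation}\label{a1}
\big\|\e LR+1_\cT\,\Theta\,\Delta_\Gamma h\big\|\le\sqrt\e\,\cB_1 .
\end{equation}

Let $R_1=\zeta(z/\delta)R$ and $R_2=R-R_1$. Since $\e/\delta\to0$, the commutator of $L$ with $\zeta(z/\delta)$, applied to $R$, has norm $o(\e^{-1/2}N)$. On the support of $1-\zeta(z/\delta)$, the functions $W''(\theta)-2$ and $1_\cT\Theta$ are smaller than any power of $\e$. Multiplying the function in \eqref{a1} by $1-\zeta(z/\delta)$, we get $\|(-\Delta+2\e^{-2})R_2\|\le\e^{-1/2}\cB_1$. Hence
\begin{equation}\label{a2}
\|R_2\|_\e\le\cB_1 .
\end{equation}

We regard $R_1$ as a function of $(y,z)\in\Gamma\times\mathbb R$. Since $|\nabla h|+\e|\nabla^2h|=o(1)$, its norms $\|\cdot\|_\e$ on $Q$ and on this cylinder are equivalent. In $\cT$, the operator $\Delta-\partial_z^2-\Delta_\Gamma$ has second order coefficients $o(1)$ and first order coefficients $o(1/\e)$. Also $W''(\theta)-W''(\theta_0(z/\e))=o(1)$. Put
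\[
L_0=-\partial_z^2-\Delta_\Gamma+\e^{-2}W''(\theta_0(z/\e)),\qquad U=R_1-\e^{-1}h\,\Theta .
\]
Note that $L_0(g\Theta)=-\Theta\,\Delta_\Gamma g$ for $g=g(y)$. Multiplying the function in \eqref{a1} by $\zeta(z/\delta)$, we therefore obtain
\begin{equation}\label{a3}
\|L_0U\|_{L^2(\Gamma\times\mathbb R)}\le\e^{-1/2}\cB_1 .
\end{equation}

\textbf{Step 2. Separation of variables.} Write $U=-\e^{-1}\hat h\,\Theta+U^\perp$, where
\[
\hat h=h-\frac1{c_0}\int R_1\Theta\,dz .
\]
Then $\int U^\perp\Theta\,dz=0$ for almost every $y$, and $L_0$ preserves this orthogonal splitting. The operator $-\partial_\rho^2+W''(\theta_0)$ on $L^2(\mathbb R)$ has the positive null function $\theta_0'$ and essential spectrum $[2,\infty)$. It is therefore strictly positive on the orthogonal complement of $\theta_0'$.

Consequently $\e^{-2}\|U^\perp\|_{L^2}\ls\|L_0U^\perp\|_{L^2}$. The $H^2$ estimate for the Laplacian on the cylinder then gives $\|U^\perp\|_\e\ls\sqrt\e\,\|L_0U^\perp\|_{L^2}$. Thus \eqref{a3} implies $\|\Delta_\Gamma\hat h\|_\Gamma+\|U^\perp\|_\e\le\cB_1$. Since $\|\hat h-h\|_\Gamma\ls\sqrt\e\,\|R\|=o(N)$, we arrive at
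\begin{equation}\label{a4}
\|\hat h\|_{H^2}+\|U^\perp\|_\e\le\cB_1 .
\end{equation}

\textbf{Step 3. Comparison of $\hat h$ with $\tilde h$.} By \eqref{prof}, $\psi(\phi)=\psi(\theta)+\frac2{c_0}\theta'R+O(R^2)$. Inserting this in \eqref{h}, we find
\[
\tilde h-\hat h=-\frac12\int\big(\psi(\theta)-\sgn z\big)dz-\frac1{c_0}\int(\theta'R-\Theta R_1)\,dz+O\Big(\int\eta R^2\,dr\Big).
\]
We estimate the three terms in $L^2(\Gamma)$.

Let $k(y)=\partial_zd(y,0)$. Since $\partial_z^2d=\nabla^2d\,(n-\nu,n-\nu)=O(\vartheta^2\Lambda)$, we have $|d-kz|_z\ls\vartheta^2z^2$. The function $\psi(\theta_0(kz/\e))-\sgn z$ is odd in $z$. So the first term is $O(\e^2\vartheta^2)$, which is $o(\e^2N)$ by \eqref{vt}.

The second term is $o(1)\sqrt\e\,\|R\|=o(\e^2N)$. By Ladyzhenskaya's inequality on the level surfaces of $r$, the third term is $\ls\|R\|\|R\|_{H^1}\ls\e^2N^2$. Therefore
\[
\|\tilde h-\hat h\|_\Gamma=o(\e^2N).
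\]

Now $h=S_\e\hat h+S_\e(\tilde h-\hat h)$. From \eqref{S} and \eqref{a4} we deduce that
\[
\|h\|_{H^2}+\e^{-2}\|h-\hat h\|_\Gamma\le\cB_1 .
\]
Finally, $R_1=\e^{-1}(h-\hat h)\Theta+U^\perp$, so that
\[
\|R_1\|_\e\ls\e^{-2}\|h-\hat h\|_\Gamma+\|h-\hat h\|_{H^2}+\|U^\perp\|_\e\le\cB_1 .
\]
Together with \eqref{a2}, this proves the lemma. \qed

\end{document}
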